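# Query-Commit Matching with Vanishing Probabilities: A 0.825 Guarantee for General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unweighted stochastic matching in the query-commit model. Edges exist independently with known probabilities, a policy queries them one at a time, and every queried edge that exists must join the matching. When the probabilities are small, we give a policy whose competitive ratio against the offline maximum matching tends to
$$\Gamma=2-2\int_0^1\frac{dy}{1+y-y\ln y}\approx 0.8257 .$$
The graph need not be bipartite, and its expected degrees are unrestricted. The earlier guarantees, which hold for all probabilities, are $0.573$ for general graphs and $0.698$ for bipartite graphs. Our ratio also exceeds $1-e^{1-e}\approx0.8206$, the optimal ratio for online bipartite matching with known i.i.d. arrivals. It extends to large markets with arbitrary probabilities. No policy can exceed $0.8371$ when probabilities vanish, so the optimal ratio in this regime is determined to within $0.012$.

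## 1 Introduction

In many matching markets, testing whether two participants are compatible commits them to each other. A kidney exchange that runs a successful crossmatch goes ahead with the transplants, and a firm whose offer is accepted has filled its position. The planner can choose the order of the tests, but each success rules out other matches whose feasibility is still unknown.

The *query-commit* model describes this situation (Chen et al., 2009; Costello et al., 2012). An instance is a simple graph $G=(V,E)$ with a probability $p_e$ on each edge. Each edge *exists* independently with its probability. A policy knows the instance, and may repeatedly query an unqueried edge whose endpoints are both unmatched. If the edge exists, it is added irrevocably to the matching $\mathcal M$. We compare $\mathbb E|\mathcal M|$ with $\mathrm{OPT}$, the expected size of a maximum matching of the existing edges.

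We work in the *vanishing regime*, where all $p_e\le\varepsilon$ and $\varepsilon\to0$. There are two reasons to single it out.

- **Scope.** It contains the sparse random graphs on which matching heuristics have long been analyzed (Karp and Sipser, 1981; Dyer et al., 1993), and allows arbitrary inhomogeneity. Small probabilities are also a standard assumption for stochastic rewards (Mehta and Panigrahi, 2012) and have been studied for contention resolution (Ma et al., 2024).
- **Large markets.** Instances in which each participant has many statistically identical peers reduce to this regime, whatever their probabilities (Corollary 1.2).

This leads to our question:

> *How much of the maximum matching can a policy secure under commitment when edge probabilities vanish?*

### 1.1 Outline of Results

Let
$$T=\int_0^1\frac{dy}{1+y-y\ln y}\approx0.5872,\qquad a=1-T,\qquad \Gamma=2a\approx0.8257 .$$

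**Theorem 1.1.** *For every $\delta>0$ there is $\varepsilon>0$ such that every instance with $\max_ep_e\le\varepsilon$ has a policy with $\mathbb E|\mathcal M|\ge(\Gamma-\delta)\,\mathrm{OPT}$.*

The threshold $\varepsilon$ depends only on $\delta$, and not on the size or degrees of the graph.

Write $p_{uv}=0$ for non-edges. Two vertices $v,v'$ are *twins* if $p_{uv}=p_{uv'}$ for all $u\notin\{v,v'\}$.

**Corollary 1.2.** *For every $\delta>0$ there is $k$ such that the conclusion of Theorem 1.1 holds, with arbitrary edge probabilities, whenever every vertex has at least $k$ twins.*

To show how little room remains, we record an upper bound. It is a short consequence of a potential function of Ma et al. (2024) and the Karp–Sipser formula.

**Theorem 1.3.** *For every $\varepsilon>0$ there is a bipartite instance with $\max_ep_e\le\varepsilon$ on which every policy has $\mathbb E|\mathcal M|\le0.8371\,\mathrm{OPT}$.*

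We do not determine the exact optimal ratio, which lies between these two bounds. We also make no claim about unrestricted instances or about the time needed to compute the policy.

| | Arbitrary probabilities (earlier work) | Vanishing probabilities |
|---|---|---|
| General graphs | $\ge0.573$ [1] | $\ge\mathbf{0.825}$ (§3) |
| Bipartite graphs | $\ge0.698$ [2] | $\ge\mathbf{0.825}$ (§3) |
| Upper bound | $\le0.898$ [1] | $\le\mathbf{0.8371}$ (§4) |

*Table 1: Competitive ratios, with bounds proved here in bold. [1] is Costello et al. (2012) and [2] is Peng and Tang (2026).*

**Relation to query-commit and oblivious matching.** Any maximal policy has ratio $1/2$, and Costello et al. (2012) obtained $0.573$ on general graphs. On bipartite graphs, Ranking gives $0.696$ (Mahdian and Yan, 2011). Peng and Tang (2026) obtain $0.698$, even with edge weights and without knowing the probabilities. We know of no earlier improvement on these bounds for small probabilities. Like Costello et al. (2012) and Gamlath et al. (2019), we turn target matching probabilities at a vertex into a random order on its edges.

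**Relation to online stochastic matching.** With known i.i.d. vertex arrivals, no algorithm beats $1-e^{1-e}$ (Chierichetti et al., 2025), and Dütting et al. (2026) attain this ratio. That model is bipartite and only one side makes choices. In our policy, every vertex can both make and receive proposals. This handles odd cycles, and it also raises the constant above $1-e^{1-e}$. Recent papers on Poisson arrivals compare the offline optimum with a flow problem having independent exponential demands (arXiv:2612.22276; arXiv:2612.35387). Our Lemma 3.3 is a cut form of that comparison. We prove it for completeness and do not claim it as new.

**Relation to matching in random graphs.** Greedy algorithms that process one vertex at a time were studied by Dyer et al. (1993) and Aronson et al. (1995). Mastin and Jaillet (2013) found the ratio $0.837$ for greedy on uniform random bipartite graphs. These are the instances in Theorem 1.3. Theorem 1.1 shows that inhomogeneous probabilities cannot make the problem much harder.

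## 2 Technical Overview

We write $\nu(F)$ for the matching number of a graph $F$. For $y\in[0,1]$, let
$$\rho(y)=y-y\ln y,\qquad \xi(y)=1-\rho(y).$$
The function $\rho$ is concave and increases from $0$ to $1$. For $s\in[0,1]^V$, let
$$R_u(s)=1-\prod_{v}(1-p_{uv}s_v),\qquad R(s)=\sum_{u\in V}R_u(s).$$
If each $v$ is available independently with probability $s_v$, then $R_u(s)$ is the probability that $u$ has an existing edge to an available vertex. For $B\subseteq V$, let $s_B$ agree with $s$ on $B$ and vanish elsewhere.

**Definition 1.** The *benchmark* of an instance is
$$K=\min_{s\in[0,1]^V}\Big\{\sum_{v\in V}\xi(s_v)+R(s)\Big\}.$$

The rest of this section is informal.

**Bounding the offline optimum.** We show that $2\,\mathrm{OPT}\le(1+o(1))K$. We pass to the bipartite double cover and delete a set of vertices that the benchmark can pay for. The remaining graph has bounded expected degrees. Its matching number barely changes if each left vertex is replaced by a Poisson number of copies, and for that graph an exact inequality holds.

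**The policy.** Submodularity lets us split $K$ into shares $x_v\in[0,1]$. Each share comes with a function $r_{x_v}$. Whatever the availabilities $(y_v)_v$ are, the vertices can order their edges so that each $v$ receives proposals at rate $r_{x_v}(y_v)$.

The policy makes every vertex become a proposer at the same *unconditional* rate. A vertex that is less likely to be available proposes with higher conditional probability. The proposals reaching $v$ then do not depend on how heavily its neighbors are loaded, and the dynamics decouple into one equation per vertex:
$$y_v'=-1-r_{x_v}(y_v),\qquad y_v(0)=1 .$$
The fastest depletion occurs when $x_v=1$, where $r_1=\rho$ and $y_v$ reaches zero at time $T$. We prove that by then every $v$ has received a proposal with probability at least $a x_v$. Each matched edge has exactly one receiver, so the matching has expected size at least about $aK$.

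**Negative result.** On a complete bipartite graph, the potential of Ma et al. (2024) shows that no policy asymptotically beats greedy. We compare this value with the maximum matching at expected degree about $3.16$.

## 3 Positive Result

Theorem 1.1 follows from two independent statements.

**Theorem 3.1.** *For every $\delta>0$ there is $\varepsilon>0$ such that $2\,\mathrm{OPT}\le(1+\delta)K$ whenever $\max_ep_e\le\varepsilon$.*

**Theorem 3.2.** *For every $\delta>0$ there is $\varepsilon>0$ such that some policy has $\mathbb E|\mathcal M|\ge(a-\delta)K$ whenever $\max_ep_e\le\varepsilon$.*

### 3.1 Bounding the Offline Optimum: Proving Theorem 3.1

A *Poisson bipartite graph* has a fixed finite right side $B$. For each $S\subseteq B$, it has an independent $\mathrm{Poisson}(\mu_S)$ number of left vertices with neighborhood $S$.

**Lemma 3.3** (proven in §A.1). *For every Poisson bipartite graph $F$ and every $s\in[0,1]^B$,*
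$$\mathbb E\,\nu(F)\le\sum_{v\in B}\xi(s_v)+\sum_{S\subseteq B}\mu_S\Big(1-\prod_{v\in S}(1-s_v)\Big).$$

Given $A,B\subseteq V$, possibly overlapping, we define two random bipartite graphs.

- In $H$, the left side is a copy of $A$ and the right side is a copy of $B$. Left $u$ is adjacent to right $v$ when the edge $uv$ of $G$ exists.
- In $H^*$, the right side is $B$. For each $u\in A$ there are $\mathrm{Poisson}(1)$ left vertices of *type* $u$. Each is adjacent to each $v\in B$ with probability $p_{uv}$, and all these choices are independent.

By Poisson thinning, $H^*$ is a Poisson bipartite graph.

**Lemma 3.4** (proven in §A.2). *For all $D,\delta>0$ there is $\varepsilon>0$ with the following property. Suppose that the matrix $(p_{uv})_{u\in A,v\in B}$ has entries at most $\varepsilon$, and row and column sums at most $D$. Then*
$$|\mathbb E\,\nu(H)-\mathbb E\,\nu(H^*)|\le\delta\sum_{u\in A,\,v\in B}p_{uv}.$$

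*Proof of Theorem 3.1.* Let $s$ attain $K$. Fix $\theta\in(0,1/2)$ and put $D=\theta^{-2}$. Define
$$B_0=\{v:s_v<\theta\},\qquad d_u=\sum_{v\notin B_0}p_{uv},\qquad A_0=\{u:d_u>D\},\qquad A=V\setminus A_0 .$$
Each $v\in B_0$ has $\xi(s_v)\ge\xi(\theta)$. Each $u$ has $R_u(s)\ge1-e^{-\theta d_u}$. For $u\in A_0$ this is at least $1-e^{-1/\theta}\ge1-\theta\ge\xi(\theta)$. For $u\in A$, concavity gives $R_u(s)\ge d_u/(2D)$. Hence
$$\sum_{u\in A}d_u\le2DK. \tag{3.1}$$

Let $B_1$ be the set of $v\notin B_0$ with $\sum_{u\in A}p_{uv}>D/\theta$, and put $B=V\setminus(B_0\cup B_1)$. By (3.1), $|B_1|\le2\theta K$.

A matching of existing edges lifts to a matching twice as large in the bipartite double cover. Deleting $A_0$ from the left side of the cover and $B_0\cup B_1$ from the right side leaves $H$. Therefore
$$2\,\mathrm{OPT}\le|A_0|+|B_0|+2\theta K+\mathbb E\,\nu(H).$$
Apply Lemma 3.4 with degree bound $D/\theta$ and error $\theta/D$, and then apply Lemma 3.3. For $\varepsilon$ small in terms of $\theta$, (3.1) gives
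$$\mathbb E\,\nu(H)\le2\theta K+\sum_{v\in B}\xi(s_v)+\sum_{u\in A}R_u(s).$$
The terms of $K$ in this display are distinct from those indexed by $A_0$ and $B_0$, each of which is at least $\xi(\theta)$. Thus
$$2\,\mathrm{OPT}\le\big(1/\xi(\theta)+4\theta\big)K .$$
The factor tends to $1$ as $\theta\to0$. ∎

### 3.2 Designing the Policy: Proving Theorem 3.2

For $x,y\in[0,1]$, define
$$r_x(y)=\begin{cases}x-\xi(y),& y\ge1-x,\\[2pt] y\ln\dfrac1{1-x},& y<1-x.\end{cases}$$
This function is continuous and nondecreasing in each argument. It satisfies $0\le r_x(y)\le\min\{x,\rho(y)\}$.

A *list* for $u$ is an ordered subset of its neighbors. Given $z\in[0,1]^V$ and a distribution over lists for $u$, consider the following experiment. Each $v$ is *open* independently with probability $z_v$. Vertex $u$ draws a list and flips an independent coin of bias $p_{uv}$ for each entry $v$. It *picks* the first open entry whose coin shows heads, if there is one.

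**Lemma 3.5** (proven in §A.3). *There is $x\in[0,1]^V$ with $\sum_vx_v=K$ and the following property. For every $z\in[0,1]^V$, there are list distributions for which*
$$\sum_u\Pr[u\text{ picks }v]=r_{x_v}(z_v)\qquad\text{for all }v\in V.$$

The next inequality says that no share does worse, relative to its size, than the share $x=1$.

**Lemma 3.6** (proven in §A.4). *For every $x\in[0,1]$,*
$$J(x):=\int_{a(1-x)}^1\frac{r_x(y)}{1+r_x(y)}\,dy\ \ge\ a x .$$

We run the dynamics of Section 2 in discrete rounds. Fix $\gamma\in(0,1/20)$ and put $\kappa=\gamma/2$. Choose $\eta>0$ with $\eta\le\gamma\kappa$ and $\rho(\eta)\le\gamma/2$. Choose an integer $D$ with $(1-\kappa)^D\le\gamma\kappa$, and let $N=\lfloor(T-\gamma)/\eta\rfloor$. With $x$ from Lemma 3.5, define the *schedule*
$$y_v^0=1,\qquad z_v^k=y_v^k-\eta,\qquad r_v^k=r_{x_v}(z_v^k),\qquad y_v^{k+1}=z_v^k-\eta r_v^k\qquad(0\le k<N).$$

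**Lemma 3.7** (proven in §A.5). *For every $v$ and every $k<N$, we have $\kappa\le y_v^{k+1}\le z_v^k\le1-\eta$. Moreover,*
$$\eta\sum_{k<N}r_v^k\ge(a-8\gamma)x_v .$$

In round $k$ we use the list distributions that Lemma 3.5 gives for $z^k$. The *short list* $S_u$ consists of the first $D$ entries of $u$'s list whose coins show heads, or all such entries if there are fewer. Put
$$h_v^k=\sum_u\mathbb E\Big[\mathbf 1\{v\in S_u\}\prod_{v'\text{ before }v\text{ in }S_u}(1-z_{v'}^k)\Big],\qquad \pi_v^k=\frac{y_v^{k+1}}{z_v^k\,e^{-\eta h_v^k}} .$$
The quantity $z_v^kh_v^k$ is the expected number of picks of $v$ that occur within a short list. So $z_v^kh_v^k\le r_v^k$. Since $e^{-t}\ge1-t$, it follows that $\pi_v^k\le1$.

> **Algorithm 1.** Initially every vertex is *waiting*. For $k=0,\dots,N-1$:
>
> 1. Each waiting vertex $u$ independently becomes *active* with probability $\eta/y_u^k$. The other waiting vertices are *open* throughout this round.
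> 2. One at a time, each active vertex $u$ draws a list and scans it, flipping a coin of bias $p_{uv}$ at each entry $v$. At the first open entry showing heads, it *proposes* to that entry and stops. It also stops after $D$ heads.
> 3. If $v$ is open and has not yet received a proposal, the coin in step 2 is implemented by querying $uv$. Otherwise it is an independent simulated coin.
> 4. Each open vertex $v$ that received no proposal independently remains waiting with probability $\pi_v^k$. All other vertices stop waiting for good.

An edge is queried only when one endpoint is active and the other is open. The active endpoint never waits again, so no edge is queried twice. Both endpoints are unmatched at every query. Hence Algorithm 1 is a valid policy, and all of its coins are independent. The size of its matching is the number of vertices that receive a proposal.

For the analysis, we may therefore give every vertex an independent short list in each round, independently of the past. Let $W_k$ be the set of waiting vertices at the start of round $k$. Below, $o(1)$ tends to zero with $\varepsilon$, uniformly over instances, for fixed $\gamma,\eta,D$.

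**Lemma 3.8** (proven in §A.6). *Fix $m$ and $k\le N$. Uniformly over sets $Q$ of at most $m$ vertices, the law of $(\mathbf 1\{v\in W_k\})_{v\in Q}$ is within $o(1)$ in total variation of independent $\mathrm{Ber}(y_v^k)$ variables.*

**Lemma 3.9** (proven in §A.7). *The expected number of vertices that receive a proposal in round $k$ is at least $(1-2\gamma-o(1))\,\eta\sum_vr_v^k$.*

*Proof of Theorem 3.2.* Sum Lemma 3.9 over the rounds and apply Lemma 3.7. For small $\varepsilon$,
$$\mathbb E|\mathcal M|\ge(1-3\gamma)\sum_v\eta\sum_{k<N}r_v^k\ge(1-3\gamma)(a-8\gamma)\sum_vx_v=(1-3\gamma)(a-8\gamma)K .$$
Taking $\gamma$ small in terms of $\delta$ completes the proof. ∎

### 3.3 Large Markets: Proving Corollary 1.2

Fix an error $\delta'>0$, and take $\varepsilon$ small enough for Theorems 3.1 and 3.2 with this error. Put $p'_e=\min\{p_e,\varepsilon\}$, and let $K'$ be the benchmark for $p'$. A policy for $p'$ can be run on the original instance: perform each requested query with probability $p_e'/p_e$, and otherwise report that the edge is absent. So some policy has expected size at least $(a-\delta')K'$.

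By (A.1) below, the minimizers in Definition 1 are closed under coordinatewise minimum. Taking the minimum of the images of one minimizer under all automorphisms gives a minimizer $s$ for $p'$ that is equal on twins.

Define $D,B_0,A,B$ from $p'$ and $s$ as in the proof of Theorem 3.1, and suppose that $k>D/\varepsilon$. If $v\notin B_0$ and $p_{uv}>\varepsilon$, then $v$ and its twins contribute at least $k\varepsilon>D$ to $d_u$, so $u\notin A$. Thus $p=p'$ on $A\times B$, and $H$ has the same law for both instances. That proof therefore gives $2\,\mathrm{OPT}\le(1+\delta')K'$ for the original instance. Taking $\delta'$ small proves the corollary. ∎

## 4 Negative Result

Let every edge have probability $p\in(0,1)$. Mark each vertex independently with probability $p$, and let $Z(F)$ be the probability that the marked vertices form an independent set in the graph $F$. The following inequality is due to Ma et al. (2024), who state it for subgraphs of $K_{n,n}$ with $p=1/n$. Their argument works for every $p$, and we recall it in Appendix B.

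**Lemma 4.1** (Ma et al., 2024). *For every graph $F$ and every edge $e=uv$ of $F$,*
$$Z(F)\le(1-p^2)\,Z(F\setminus e)^{1-p}\,Z(F-u-v)^p .$$

*Proof of Theorem 1.3.* Let $\Psi(F)=-p^{-1}\ln Z(F)\ge0$. Lemma 4.1 gives
$$\Psi(F)\ge p\big(1+\Psi(F-u-v)\big)+(1-p)\,\Psi(F\setminus e).$$
By induction on the number of edges, no policy on $F$ has expected size above $\Psi(F)$.

Take $F=K_{n,n}$ and $p=c/n$. Then $Z(F)=2(1-p)^n-(1-p)^{2n}$, so
$$\frac{\Psi(F)}n\to1-\frac{\ln(2-e^{-c})}c .$$

Let $\alpha$ be the smallest root of $\alpha=c\exp(-ce^{-\alpha})$, and let $\beta=ce^{-\alpha}$. Then
$$\frac{\mathrm{OPT}}n\to2-\frac{\alpha+\beta+\alpha\beta}c .$$
This is the formula of Karp and Sipser (1981) for the Erdős–Rényi graph on $2n$ vertices with mean degree $c$. It applies here because the limiting matching ratio depends only on the local weak limit (Bordenave et al., 2013), which is the same for both graphs.

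At $c\approx3.16324$ we have $\alpha\approx0.31304$ and $\beta\approx2.31304$. The two limits are approximately $0.78763$ and $0.94092$, and their ratio is below $0.8371$. Taking $n$ large completes the proof. ∎

## A Deferred Proofs from Section 3

### A.1 Proof of Lemma 3.3

We use induction on $|B|$, the empty case being trivial. Fix $v\in B$. Let $F_1=F-v$, and obtain $F_0$ from $F_1$ by also deleting the neighbors of $v$. Both are Poisson bipartite graphs with right side $B\setminus\{v\}$.

Build $F_1$ from $F_0$ by adding the neighbors of $v$ at independent uniform times in $[0,1]$. Call an added vertex *redundant* if it does not increase the matching number. The number of redundant vertices is
$$M=\deg(v)-\nu(F_1)+\nu(F_0).$$
If $M=0$, then $\nu(F)\le\nu(F_0)+\deg(v)=\nu(F_1)$. Hence in all cases
$$\nu(F)\le\nu(F_1)+\mathbf 1\{M\ge1\}.$$

Let $\mathcal Q_t$ be the family of neighborhoods that would be redundant at time $t$. A redundant vertex lies in the span of the earlier vertices in the transversal matroid. So $\mathcal Q_t$ depends only on $F_0$ and on the earlier non-redundant arrivals.

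We can therefore generate the arrivals from two independent copies of the arrival process. Use the first for neighborhoods outside $\mathcal Q_t$, and the second for neighborhoods in $\mathcal Q_t$. The resulting process has the correct rates at all times. Conditional on $F_0$ and the first copy, the path $(\mathcal Q_t)_t$ is fixed and $M$ is Poisson. By Jensen's inequality,
$$\Pr[M\ge1]\le1-e^{-\mathbb EM}\le\xi(s_v)+s_v\,\mathbb EM ,$$
where the last step uses $\sup_{m\ge0}(1-e^{-m}-sm)=\xi(s)$. Consequently,
$$\mathbb E\,\nu(F)\le\xi(s_v)+(1-s_v)\,\mathbb E\,\nu(F_1)+s_v\Big(\mathbb E\,\nu(F_0)+\sum_{S\ni v}\mu_S\Big).$$

Apply the induction hypothesis to $F_1$ and $F_0$. If $v\notin S$, the coefficient of $\mu_S$ is as claimed. If $v\in S$, it is
$$(1-s_v)\Big(1-\prod_{v'\in S\setminus\{v\}}(1-s_{v'})\Big)+s_v=1-\prod_{v'\in S}(1-s_{v'}).\qquad∎$$

### A.2 Proof of Lemma 3.4

The matching number is known to be locally approximable (Nguyen and Onak, 2008; Elek and Lippner, 2010). We first prove the form we need. The *$\ell$-neighborhood* of an edge $e$ consists of the edges with an endpoint within distance $\ell$ of an endpoint of $e$. It is rooted at $e$.

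**Proposition A.1.** *For every $\delta>0$ there are $\ell$ and a bounded function $\varphi(F,e)$, depending only on the isomorphism class of the $\ell$-neighborhood of $e$, such that every finite bipartite graph $F$ satisfies*
$$\Big|\nu(F)-\sum_{e\in E(F)}\varphi(F,e)\Big|\le\delta\,|E(F)| .$$

*Proof.* Let $k=\lceil4/\delta\rceil$. Obtain $F'$ by deleting the vertices of degree above $k$, and then the isolated vertices. This lowers $\nu$ by at most $2|E(F)|/k$. On $[0,1]^{V(F')}$, consider the convex function
$$\Phi(z)=\sum_vz_v+k\sum_{uv\in E(F')}\max\{0,1-z_u-z_v\}^2 .$$
König's theorem gives $\min\Phi\le\nu(F')$. Summing the inequality $t+k\max\{0,1-t\}^2\ge1-\frac1{4k}$ over a maximum matching gives $\min\Phi\ge(1-\frac1{4k})\nu(F')$.

The gradient of $\Phi$ is Lipschitz with constant $C=4k^2$. Run projected gradient descent from $0$ with step $1/C$. After $j$ steps, the objective exceeds its minimum by at most $C\|z^*\|^2/(2j)$, where $z^*$ is a minimizer (Beck and Teboulle, 2009, Theorem 3.1). Since $\|z^*\|^2\le2|E(F)|$, taking $j=4k^3$ makes this at most $|E(F)|/k$.

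For the resulting point $z$ and each $uv\in E(F')$, put
$$\varphi(F,uv)=\frac{z_u}{\deg_{F'}u}+\frac{z_v}{\deg_{F'}v}+k\max\{0,1-z_u-z_v\}^2 .$$
Put $\varphi=0$ on the other edges. These values lie in $[0,k+2]$ and sum to $\Phi(z)$. Each descent step uses only neighboring coordinates, so $\ell=j+2$ suffices. The three errors total less than $4|E(F)|/k$. ∎

*Proof of Lemma 3.4.* Apply Proposition A.1 with error $\delta/3$. Both graphs have $\sum_{u,v}p_{uv}$ edges in expectation, so it suffices to compare the expected values of $\sum_e\varphi$.

Each of these expectations has the form $\sum_{u,v}p_{uv}\,\mathbb E[\varphi\text{ at a root edge of type }(u,v)]$. In $H$, the root is the edge $uv$, conditioned to exist. In $H^*$, by the Mecke formula for Poisson processes, the root joins $v$ to one additional left vertex of type $u$, conditioned to be adjacent to $v$.

As $\varphi$ is bounded, it is enough to show that both $\ell$-neighborhoods are within $o(1)$ in total variation of the $\ell$-neighborhood of the root in the following tree. Start with an edge whose endpoints have types $u$ and $v$. Each vertex of type $w$ independently has $\mathrm{Poisson}(p_{ww'})$ children of each type $w'$ on the opposite side.

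Explore $H$ or $H^*$ in breadth-first order, revealing all neighbors of one vertex at each step. The type of a copy of $w\in V$ is $w$, on either side. Declare failure if a cycle appears, a type repeats, or more than $m$ vertices are found. Before failure, when a vertex of type $w$ is processed, the numbers of its new neighbors of the different types $w'$ are independent, with the following laws.

- In $H$, and at a left vertex of $H^*$, they are $\mathrm{Ber}(p_{ww'})$. The exceptions are at most $m$ types whose adjacency to this vertex is already known, and these give no new neighbors.
- At a right vertex of $H^*$, they are Poisson with means between $(1-m\varepsilon)p_{ww'}$ and $p_{ww'}$. In addition, each discovered but unprocessed left vertex whose adjacency to it is still unknown is adjacent to it with probability at most $\varepsilon$.

The laws $\mathrm{Ber}(p)$ and $\mathrm{Poisson}(p)$ are within $p^2$ in total variation, and two Poisson laws are within the difference of their means. So each step can be coupled with a step in the tree, except with probability $O(m(D+1)\varepsilon)$. A step in the tree repeats a type with probability at most $(m+D)\varepsilon$.

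The $\ell$-neighborhood in the tree has expected size $O_{D,\ell}(1)$. The total failure probability is therefore $O_{D,\ell}(1/m+m^2\varepsilon)$, which tends to zero for $m=\lceil\varepsilon^{-1/3}\rceil$. ∎

### A.3 Proof of Lemma 3.5

For a nondecreasing submodular function $f$ with $f(\emptyset)=0$, let
$$P(f)=\Big\{x\ge0:\sum_{v\in B}x_v\le f(B)\text{ for all }B\subseteq V\Big\}.$$
We use two facts of Edmonds (1970). First, the vertices of $P(f)$ are the vectors obtained from ordered subsets $(v_1,\dots,v_j)$ by setting
$$x_{v_i}=f(\{v_1,\dots,v_i\})-f(\{v_1,\dots,v_{i-1}\}),$$
and $x=0$ elsewhere. Second, $P(f+g)=P(f)+P(g)$.

The function $R$ is nondecreasing and multilinear, and its mixed second derivatives are nonpositive. Hence
$$R(s\vee s')+R(s\wedge s')\le R(s)+R(s'). \tag{A.1}$$
Define
$$f(B)=\min_s\Big\{\sum_{v\in B}\xi(s_v)+R(s_B)\Big\}.$$
This function is nondecreasing, with $f(\emptyset)=0$, $f(\{v\})\le\xi(0)=1$, and $f(V)=K$.

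It is also submodular. Take minimizers $s,s'$ supported on $B,B'$, and use $s\vee s'$ for $B\cup B'$ and $s\wedge s'$ for $B\cap B'$. The total of the $\xi$ terms is unchanged, and (A.1) handles the rest. Ordering all of $V$ therefore gives $x\in P(f)\subseteq[0,1]^V$ with $\sum_vx_v=K$. By the definition of $f$,
$$\sum_{v\in B}\big(x_v-\xi(s_v)\big)\le R(s_B)\qquad\text{for all }B\text{ and }s. \tag{A.2}$$

Now fix $z$. Put $s_v=\max\{z_v,1-x_v\}$ and $\theta_v=z_v/s_v$, with $0/0=1$. In both cases of the definition of $r_x$, we have
$$r_{x_v}(z_v)=\theta_v\big(x_v-\xi(s_v)\big).$$
Given $B$, form $B'\subseteq B$ by keeping each $v$ independently with probability $\theta_v$. By (A.2) and multilinearity,
$$\sum_{v\in B}r_{x_v}(z_v)=\mathbb E\sum_{v\in B'}\big(x_v-\xi(s_v)\big)\le\mathbb E\,R(s_{B'})=R(z_B).$$

The functions $f_u(B)=R_u(z_B)$ are nondecreasing and submodular. We have shown that $(r_{x_v}(z_v))_v$ lies in $P(\sum_uf_u)=\sum_uP(f_u)$. The vertex of $P(f_u)$ associated with a list is exactly the vector of probabilities with which $u$ picks the entries of that list. Writing the $u$-th summand as a convex combination of vertices gives the required distribution for $u$. ∎

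### A.4 Proof of Lemma 3.6

The integrand defining $T$ is convex. The midpoint and trapezoid rules with $20$ intervals therefore give $0.5866\le T\le0.5884$. We use only the consequence
$$0.41\le a\le\sqrt2-1<\tfrac5{12}.$$

Write $q=1-x$, $L=\ln(1/q)$, $w=qL$, and $\psi(r)=r/(1+r)$. Then
$$J(x)=\int_{aq}^q\psi(yL)\,dy+\int_q^1\psi(\rho(y)-q)\,dy. \tag{A.3}$$
The function $J$ is continuous, with $J(0)=0$ and $J(1)=1-T=a$. Direct integration gives
$$\int_q^1(\rho(y)-q)\,dy=\frac{x(2+x)}4-\frac{qw}2. \tag{A.4}$$
We prove that $J(x)\ge ax$ for $x\le0.7$, and that $J$ is concave on $[0.7,1]$. Together these imply the lemma.

**The range $x\le0.7$.** Let $m_j=\int_a^1t^j\,dt$. The bound $a\le\sqrt2-1$ gives $m_1\ge a$ and $m_2/m_1\le3/4$. By Jensen's inequality for the measure $t\,dt$, the first integral in (A.3) satisfies
$$qw\int_a^1\frac{t\,dt}{1+wt}\ \ge\ \frac{qw\,m_1}{1+wm_2/m_1}\ \ge\ \frac{4aqw}{4+3w}.$$

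In the second integral, the argument of $\psi$ lies in $[w,x]$. There the concave function $\psi$ is above its chord, $\frac{r+wx}{(1+w)(1+x)}$. Using (A.4),
$$J(x)-ax\ \ge\ \frac{2x+x^2-2qw+4wx^2}{4(1+w)(1+x)}-a\Big(x-\frac{4qw}{4+3w}\Big).$$
The last bracket is nonnegative, so we may replace $a$ by $5/12$. After multiplication by $12(1+w)(1+x)(4+3w)$, the right side becomes
$$P=(1+x)(2+x)\,w^2+(1-2x)\big(4x-(4+x)w\big).$$

If $x\le1/2$, both terms are nonnegative, because $w\le x-x^2/2$. If $1/2\le x\le0.7$, then $P$ is increasing in $w$, and $w\ge1/3$. Hence $9P\ge-65x^2+60x-10$. This concave quadratic is positive at $0.5$ and at $0.7$, so $P>0$.

**The range $0.7\le x<1$.** Differentiating (A.3) twice gives
$$J''=\frac{a^2(2-L)}{(1+aw)^2}+\int_a^1\frac{t\,dt}{(1+wt)^2}-2q\int_a^1\frac{t^2\,dt}{(1+wt)^3}-2\int_q^1\frac{dy}{(1+\rho(y)-q)^3}.$$
Integrating the second term by parts, we get $J''=I_1-I_2$, where
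$$I_1=\frac1{2(1+w)^2}+\frac{a^2(3/2-L)}{(1+aw)^2}+q(L-2)\int_a^1\frac{t^2\,dt}{(1+wt)^3},\qquad I_2=2\int_q^1\frac{dy}{(1+\rho(y)-q)^3}.$$
By Jensen's inequality and (A.4),
$$I_2\ge2x\Big(\frac32+\frac x4-\frac{qw}{2x}\Big)^{-3}.$$

In this range $L>1.2$, and $w=Le^{-L}$ decreases with $L$. Also, $x(c+x/4)^{-3}$ increases on $[0,1]$ for every $c\ge1$, and $a/(1+aw)$ increases with $a$. There are three cases.

1. *$L\le3/2$.* Here $w\ge0.334$ and $qw/(2x)\ge0.047$. So $I_2\ge1.4/1.628^3>0.324$, while $I_1\le0.281+0.040=0.321$.
2. *$3/2\le L\le2$.* Here $x\ge0.776$ and $w\ge0.27$. So $I_2\ge1.552/1.694^3>0.319$, while $I_1\le1/(2\cdot1.27^2)<0.311$.
3. *$L\ge2$.* Here $x\ge0.864$, so $I_2\ge1.728/1.716^3>0.34$. Since $w\le0.271$, the quantity $a^2/(1+aw)^2$ is at least $0.136$. It is also at least $0.168/(1+w)^2$. Writing $3/2-L=-1/2-(L-2)$ and using $q/3\le0.046$, we get
$$I_1\le\frac{0.416}{(1+w)^2}-0.09\,(L-2).$$
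If $L\le3$, then $w\ge0.149$ and $I_1<0.32$. If $L\ge3$, then $I_1\le0.326$.

Thus $J''<0$ in every case. ∎

### A.5 Proof of Lemma 3.7

Fix $v$ and drop it from the notation. Let
$$\tau(y)=\int_y^1\frac{ds}{1+\rho(s)},$$
so that $\tau(y)\ge T-y$. We show by induction that $\tau(y^k)\le k\eta(1+\gamma/2)$ for $k\le N$. This bound is at most $T-\gamma/2$, so it implies $y^k\ge\kappa$.

Suppose the bound holds for some $k<N$. We have $y^k-y^{k+1}\le\eta(1+\rho(z^k))\le2\eta$, so $y^{k+1}>0$. Every $s\in[y^{k+1},y^k]$ satisfies $s\ge z^k-\eta$. Since $\rho$ is increasing and subadditive, $\rho(z^k)\le\rho(s)+\rho(\eta)$. Therefore
$$\tau(y^{k+1})-\tau(y^k)\le\eta(1+\rho(\eta))\le\eta(1+\gamma/2).$$
This completes the induction and proves the first claim.

For the second claim, let $g=\eta\sum_{k<N}r^k$. With $\psi(r)=r/(1+r)$, we have
$$g=\sum_{k<N}(y^k-y^{k+1})\,\psi\big(r_x(z^k)\big).$$
This is a Riemann sum, with mesh at most $2\eta$, for a monotone function with values in $[0,\frac x{1+x}]$. Hence
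$$g\ge\int_{y^N}^1\psi(r_x(y))\,dy-2\eta x .$$

We may assume that $g<ax$. Since $N\eta\ge T-2\gamma$,
$$y^N=1-N\eta-g\le a(1-x)+2\gamma+(ax-g).$$
Lemma 3.6 and the bound $\frac x{1+x}\le\min\{x,\frac12\}$ now give
$$g\ge ax-2\gamma x-\tfrac12(ax-g)-2\eta x .$$
Thus $ax-g\le4(\gamma+\eta)x\le8\gamma x$. ∎

### A.6 Proof of Lemma 3.8

We first record three bounds for a fixed round, omitting the superscript $k$. For $v\ne v'$,
$$\Pr[v\in S_u]\le\varepsilon,\qquad \Pr[v,v'\in S_u]\le\varepsilon\Pr[v\in S_u],\qquad \sum_u\Pr[v\in S_u]\le\Delta:=\frac{\eta^{-D}}\kappa. \tag{A.5}$$
The first is immediate. The second holds because, given the list, conditioning the coin of $v'$ to show heads cannot make $v\in S_u$ more likely. For the third, each factor $1-z_{v'}$ in the definition of $h_v$ is at least $\eta$, and $h_v\le r_v/z_v\le1/\kappa$.

We prove the lemma by induction on $k$, for all $m$ together. The case $k=0$ is trivial. For the inductive step, by inclusion–exclusion it suffices to show that
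$$\Pr[Q\subseteq W_{k+1}]=\prod_{v\in Q}y_v^{k+1}+o(1)\qquad\text{whenever }|Q|\le m .$$

Expose the short lists of round $k$, and let $U=\{u:S_u\cap Q\ne\emptyset\}$. Then $\mathbb E|U|\le m\Delta$. Call the lists *separated* if:

- $U\cap Q=\emptyset$;
- each $S_u$ contains at most one vertex of $Q$; and
- the sets $\{u\}\cup(S_u\setminus Q)$, for $u\in U$, are pairwise disjoint.

By (A.5) and the independence of different short lists, separation fails with probability at most
$$m^2\varepsilon+m^2\Delta\varepsilon+(D+1)(m\Delta)^2\varepsilon=o(1).$$

Whether $Q\subseteq W_{k+1}$ depends on $W_k$ only through the vertices in $Q\cup U\cup\bigcup_{u\in U}S_u$. This set is independent of $W_k$, and its expected size is bounded. Apply the induction hypothesis when its size is at most $m'$, use Markov's inequality otherwise, and let $m'\to\infty$ after $\varepsilon\to0$. At a cost of $o(1)$, we may then take these vertices to be waiting independently with probabilities $y_v^k$. Each is then independently active with probability $\eta$, open with probability $z_v$, or neither.

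For $u\in U$, let $X_u$ be the product of $1-z_{v'}$ over the entries $v'$ of $S_u$ that precede its first entry in $Q$. For $u\notin U$, let $X_u=0$. Given separated lists, the probability that all of $Q$ remains waiting is
$$\prod_{v\in Q}z_v\pi_v\cdot\prod_u(1-\eta X_u).$$

The variables $X_u$ are independent. By (A.5), $\mathbb EX_u\le m\varepsilon$ and $\sum_u\mathbb EX_u=\sum_{v\in Q}h_v+o(1)$, and this sum is bounded. Therefore
$$\Pr[Q\subseteq W_{k+1}]=\prod_{v\in Q}z_v\pi_ve^{-\eta h_v}+o(1)=\prod_{v\in Q}y_v^{k+1}+o(1).\qquad∎$$

### A.7 Proof of Lemma 3.9

We again omit the superscript $k$. Let $b=\sum_u\Pr[S_u\ne\emptyset]$.

In the experiment of Lemma 3.5, a vertex with a nonempty short list picks some entry with probability at least $\kappa$. It picks an entry beyond its short list with probability at most $(1-\kappa)^D$. Hence
$$\kappa b\le\sum_vr_v,\qquad \sum_vz_vh_v\ge\sum_vr_v-(1-\kappa)^Db\ge(1-\gamma)\sum_vr_v. \tag{A.6}$$

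Let $Y_v$ be the number of proposals that $v$ receives in this round. Condition on a nonempty $S_u$, and apply Lemma 3.8 to $\{u\}\cup S_u$. Summing over $u$ gives
$$\sum_v\mathbb EY_v\ge\eta\sum_vz_vh_v-o(1)\,b .$$

Next fix $v$ and distinct $u,u'$, and condition on $v\in S_u\cap S_{u'}$. By (A.5), the sets $\{u\}\cup S_u$ and $\{u'\}\cup S_{u'}$ meet only in $v$, except with probability $O(D\varepsilon)$. Applying Lemma 3.8 to their union and summing over $u,u'$ gives
$$\mathbb E[Y_v(Y_v-1)]\le\eta^2z_vh_v^2+o(1)\Big(\sum_u\Pr[v\in S_u]\Big)^2 .$$
The sum of these squares over $v$ is at most $\Delta Db$. Also, $\eta h_v\le\eta/\kappa\le\gamma$.

Finally, $\mathbf 1\{Y_v\ge1\}\ge Y_v-Y_v(Y_v-1)$. With (A.6), this yields
$$\sum_v\Pr[Y_v\ge1]\ \ge\ (1-\gamma)\,\eta\sum_vz_vh_v-o(1)\,b\ \ge\ (1-2\gamma-o(1))\,\eta\sum_vr_v .\qquad∎$$

## B Deferred Proof from Section 4

*Proof of Lemma 4.1.* Condition on the marks outside $\{u,v\}$, and suppose that they form an independent set in $F-u-v$. Let $X$ and $Y$ be the conditional probabilities that the full marked set is independent in $F$ and in $F\setminus e$, respectively.

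If neither $u$ nor $v$ has a marked neighbor outside $\{u,v\}$, then $X=1-p^2$ and $Y=1$. Otherwise $X=Y\le1-p$, and so $Y^p\le(1-p)^p\le1-p^2$. In both cases $X\le(1-p^2)Y^{1-p}$.

Averaging over these marks and applying Jensen's inequality gives
$$\frac{Z(F)}{Z(F-u-v)}\le(1-p^2)\Big(\frac{Z(F\setminus e)}{Z(F-u-v)}\Big)^{1-p},$$
which rearranges to the claim. ∎
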